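\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\RP}{\mathbb{RP}}

\begin{document}

\begin{center}
{\large\bf Confinement and the Dilaton Tadpole beyond the $1/N$ Expansion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We analyze, without expanding in $1/N$, the gravity equations proposed by
Angelantonj and Armoni for gauge theories whose running is driven by a dilaton
tadpole. The asymptotically free solutions form a two-parameter family with a
common $1/N$ expansion, and we classify their infrared ends. We prove that some
of them give a quark anti-quark potential interpolating between
$-1/(L\log^{1/3}(1/\Lambda L))$ and $\sigma L$, while others do not confine.
We obtain a necessary and sufficient condition for confinement, the $N$
dependence of the string tension and a universal lower bound on it. We also
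show that none of these solutions is a limit of regular black branes.
\end{abstract}

\section{Introduction}

Gauge theories that lose conformal invariance only through $1/N$ effects are
among the simplest non-supersymmetric candidates for a holographic description
\cite{ads}. They live on D3 branes in non-tachyonic orientifolds of the 0B
string \cite{sagnotti}, and their running has been traced to a dilaton tadpole
\cite{AA1}. In \cite{AA}, Angelantonj and Armoni computed the back-reaction of
the tadpole on $AdS_5\times\RP^5$ to first order in $1/N$. They found a
logarithmic running and a minimum of the warp factor, and hence a potential
that is Coulombic at short distances and linear at long ones. As they stressed,
the minimum lies where the correction is as large as the leading term. They
left open whether it is present in an exact solution.

Later work has mostly dealt with the opposite sign of the tadpole, which is
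that of the ten-dimensional $0'$B string. The first-order D3 throat was
obtained in \cite{DM} and has been applied to cosmology in \cite{BBM}. The
non-linear equations were studied in \cite{AB,MRS} through their possible
asymptotics and numerically, with evidence that the geometries close at a
finite distance. Both signs are considered in \cite{MS}, but without fluxes.
Two older lines of work are closer to our question. In the {\it tachyonic} 0B
model, asymptotically free and confining asymptotics were found in
\cite{KT,minahan} and joined numerically in \cite{grena}, where the infrared
was seen to depend on subleading ultraviolet data. In type IIB, where the
coupling has no logarithmic running, there are explicit solutions with
condensates that confine for a range of parameters
\cite{KS,gubser,CM,bak}. We shall use the latter as a starting point for an
existence proof.

In this letter we answer the question of \cite{AA} for the full non-linear
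equations of that paper. Our results are the following.
\begin{itemize}
\item[(A)] The asymptotically free solutions form a two-parameter family. They
share one $1/N$ expansion to all orders, whose first term is the solution of
\cite{AA}.
\item[(B)] Each of them ends at a finite proper distance, in a repulsive wall
or in a Kasner singularity. It confines if and only if the end is a wall, or a
Kasner singularity obeying eq.~\eqref{criterion}.
\item[(C)] There are solutions with a monotonic coupling and a single minimum
of the warp factor, whose potential interpolates between \eqref{short} and a
linear law. There are also solutions with a monotonic coupling and no
confinement. Thus no order of the $1/N$ expansion can decide the issue.
\item[(D)] On each confining flow the tension depends on $N$ as in
\eqref{tension}, with a coefficient $32/9$ in the exponent in place of the
$16/3$ of \cite{AA}. A universal bound shows that the smaller tension of
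\cite{AA} cannot be recovered by tuning the two parameters.
\item[(E)] No asymptotically free solution is a limit of regular black branes
with the same internal symmetry.
\end{itemize}
The solutions are not given in closed form. Their existence and properties are
derived analytically, and the only general result needed is the centre
manifold theorem.

Section 2 recalls what field theory leads one to expect. In section 3 we
construct the solutions in the ultraviolet, and in section 4 we follow them to
the infrared. Section 5 is devoted to the Wilson loop and the string tension,
and section 6 to the range of validity of the results.

\section{Field theory considerations}

This section only serves as a guide, and the derivations do not rely on it.
Consider a coupling that runs with the energy $M$ according to
\begin{equation}
\frac{dg}{d\log M}=-b_0g^2-b_1g^3+\ldots\ .
\end{equation}
It defines an invariant scale
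\begin{equation}
\Lambda\simeq M\,g^{-b_1/b_0^2}\,e^{-1/b_0g}\ . \label{ftLambda}
\end{equation}
If the theory is conformal in the planar limit, $g$ is of order $1/N$ at fixed
't~Hooft coupling, and $\Lambda/M$ is exponentially small in $N$. A string
tension, if present, should be a multiple of $\Lambda^2$.

Condensates of dimension four and eight correct the flow by terms of order
$(\Lambda/M)^4$ and $(\Lambda/M)^8$. These vanish to all orders in $1/N$, and
yet are of order one at the scale where confinement would set in. One should
therefore ask whether the gravity solution has such parameters, and whether the
Wilson loop depends on them.

\section{The gravity solution}

The model of \cite{AA} contains the metric, the dilaton, $N$ units of self-dual
five-form flux, and a term $+Ce^{-\Phi}$ with $C>0$ in the string-frame
Lagrangian. The metric is
\begin{equation}
ds^2=\alpha'\left(d\tau^2+e^{2\lambda}\eta_{ab}dx^adx^b
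+e^{2\nu}d\Omega_5^2\right)\ .
\end{equation}
After the shift that makes $e^\Phi$ the 't~Hooft coupling, and with
$\chi=4\lambda+5\nu-2\Phi$, the field equations of \cite{AA} are
\begin{align}
\ddot\Phi+\dot\chi\dot\Phi&=-\tfrac32\tfrac CN e^\Phi\ ,\nonumber\\
\ddot\lambda+\dot\chi\dot\lambda&=\tfrac12e^{2\Phi-10\nu}
-\tfrac14\tfrac CNe^\Phi\ ,\nonumber\\
\ddot\nu+\dot\chi\dot\nu&=4e^{-2\nu}-\tfrac12e^{2\Phi-10\nu}
-\tfrac14\tfrac CNe^\Phi\ ,\nonumber\\
\dot\chi^2-4\dot\lambda^2-5\dot\nu^2&=20e^{-2\nu}-e^{2\Phi-10\nu}
+\tfrac CNe^\Phi\ . \label{eom}
\end{align}
As in \cite{KT,minahan,MRS}, we use the harmonic coordinate $t$ defined by
$d\tau=-e^\chi dt$. It grows towards the infrared, and a prime will denote
$d/dt$. Curvature, flux and tadpole enter through the positive functions
\begin{equation}
X=16\,e^{2\chi-2\nu}\ ,\qquad Y=2\,e^{2\chi+2\Phi-10\nu}\ ,\qquad
Z=\tfrac CN\,e^{2\chi+\Phi}\ .
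\end{equation}
Define the velocities $u=-X'/2X$, $v=-Y'/2Y$ and $k=\Phi'$, and let
$P=5u-v-3k$. The first three equations in \eqref{eom} become
\begin{align}
X'&=-2uX\ , & Y'&=-2vY\ , & Z'&=-\tfrac12PZ\ ,\nonumber\\
u'&=-X-Z\ , & v'&=-Y-\tfrac12Z\ , & k'&=-\tfrac32Z\ , \label{toda}
\end{align}
and the last one becomes a constraint, which is preserved by \eqref{toda}:
\begin{equation}
5u^2-2v^2-2k^2=5X-2Y+4Z\ . \label{constraint}
\end{equation}
The metric is recovered from
\begin{equation}
e^{8\lambda}=\tfrac12Ye^{2\Phi}\ ,\qquad e^{8\nu}=\frac{X}{8Y}\,e^{2\Phi}\ ,
\qquad e^\chi=\tfrac14e^\nu\sqrt X\ , \label{metricXY}
\end{equation}
so that
\begin{equation}
4\lambda'=k-v\ ,\qquad 4\nu'=k+v-u\ ,\qquad 4\chi'=k+v-5u\ . \label{vel}
\end{equation}
The natural coupling is
\begin{equation}
g=2^{-19/4}\,\frac CN\,e^{3\Phi/2}\ ,\qquad\text{for which}\qquad
Z=g\,X^{5/4}Y^{-1/4}\ . \label{g}
\end{equation}

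To study the ultraviolet, let $\omega=\sqrt{X/Y}$ and
$(\hat u,\hat v,\hat k)=(u,v,k)/\sqrt Y$, and introduce a variable $s$ with
$\partial_s=-Y^{-1/2}\partial_t$. Then
\begin{align}
\partial_s\omega&=\omega(\hat u-\hat v)\ , &
\partial_s\hat v&=1-\hat v^2+\tfrac12g\,\omega^{5/2}\ ,\nonumber\\
\partial_s g&=-\tfrac32\hat k\,g\ , &
\partial_s\hat k&=\tfrac32g\,\omega^{5/2}-\hat k\hat v\ , \label{reduced}
\end{align}
where the constraint gives
$\hat u^2=\omega^2+\frac25(\hat v^2-1+\hat k^2+2g\omega^{5/2})$.
Neither $N$ nor $C$ appears here. Conversely, an orbit of \eqref{reduced} with
$g>0$ and $\hat u>0$ gives a solution of \eqref{eom} for any $N$ and $C$.
Indeed, $g$ fixes $\Phi$, $\omega$ fixes $\nu$, and
\begin{equation}
\partial_s\lambda=\tfrac14(\hat v-\hat k)\ ,\qquad
\partial_s\tau=\tfrac14\omega\,e^\nu\ . \label{quadr}
\end{equation}
The two integration constants are a rescaling of the $x^a$ and a shift of
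$\tau$. We call a solution modulo these two operations a {\it flow}.

The space $AdS_5\times\RP^5$ is the fixed point
$\hat u=\hat v=\omega=1$, $\hat k=g=0$. We call a solution
{\it asymptotically free} if it tends to this point as $s\to\infty$. Since then
$(Y^{-1/2})'=\hat v\to1$, the boundary is at a finite value of $t$. We take it
to be $t=0$, so that $u,v,\sqrt X,\sqrt Y\simeq1/t$ there.

The linearization of \eqref{reduced} at the fixed point,
\begin{equation}
\partial_s\delta\omega=\delta\omega-\tfrac35\delta\hat v+\tfrac25g\ ,\quad
\partial_s\delta\hat v=-2\delta\hat v+\tfrac12g\ ,\quad
\partial_s\hat k=-\hat k+\tfrac32g\ ,\quad \partial_sg=0\ ,
\end{equation}
has eigenvalues $1,-2,-1,0$. The centre manifold theorem \cite{centre} provides
the following, for any finite degree of smoothness and in a small enough
neighbourhood of the fixed point. There is a locally invariant manifold
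$W^{cs}$, tangent to the eigenvectors of $-2,-1,0$, which contains every orbit
that stays in the neighbourhood as $s\to\infty$. Inside it there is a locally
invariant curve, tangent to the null eigenvector, whose Taylor coefficients
follow by formal substitution. Here $W^{cs}$ is a graph
$\omega=h(\hat v,\hat k,g)$, and substitution in \eqref{reduced} gives the curve
\begin{equation}
\omega_c=1-\tfrac14g+O(g^2)\ ,\quad \hat v_c=1+\tfrac14g+O(g^2)\ ,\quad
\hat k_c=\tfrac32g+\tfrac{33}{16}g^2+O(g^3)\ . \label{curve}
\end{equation}

On $W^{cs}$, the deviation $w=(\hat v-\hat v_c,\hat k-\hat k_c)$ obeys
$\partial_sw=Aw$, with $A$ close to ${\rm diag}(-2,-1)$. Hence
$|w(s)|\le|w(0)|\,e^{-s/2}$. For $g>0$ one also has
\begin{equation}
\partial_s\,g^{-1}=\tfrac94+O(g)+O(|w|)\,g^{-1}\ .
\end{equation}
Since $|w|$ is integrable, $g^{-1}$ is bounded above and below by constant
multiples of $g(0)^{-1}+s$. Thus every point of $W^{cs}$ with $g\geq0$ that is
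close enough to the fixed point stays in the neighbourhood and converges to the
fixed point. The asymptotically free flows are therefore the orbits in the
three-dimensional region $g>0$ of $W^{cs}$, and form a two-parameter family.
The parameters are the amplitudes of the two decaying modes, which behave at
the linear level as $e^{-4\lambda}$ and $e^{-8\lambda}$. They are the two
condensates of section 2.

On each flow $w$ is smaller than any power of $g$. All flows thus have the same
asymptotic series in $g$, and in particular
\begin{equation}
\frac{dg}{d\lambda}=-\frac{6\hat k\,g}{\hat v-\hat k}
=-9g^2-\frac{189}{8}\,g^3+O(g^4)\ . \label{beta}
\end{equation}
By \eqref{curve}, the $s$ derivative of $\lambda-\frac1{9g}-\frac7{24}\log g$
is
\[
\tfrac14(\hat v-\hat k)-\frac{\hat k}{6g}+\tfrac7{16}\hat k
=O(g^2)+O(|w|/g)\ ,
\]
which is integrable. We call the limit of this quantity $\log\Lambda$. Then,
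uniformly in the neighbourhood,
\begin{equation}
\log\Lambda=\lambda-\frac{1+O(|w|)}{9g}-\frac7{24}\log g+O(g)\ ,
\label{Lambda}
\end{equation}
which has the form \eqref{ftLambda}. The local $AdS$ radius is
\begin{equation}
\ell\equiv\frac{d\tau}{d\lambda}
=8^{-1/8}e^{\Phi/4}\,\frac{\omega^{5/4}}{\hat v-\hat k}
=8^{-1/8}e^{\Phi/4}\left(1+\tfrac{15}{16}g+O(g^2)\right)\ , \label{ell}
\end{equation}
and therefore
\begin{equation}
\ell^2\simeq2^{5/6}\left(\frac{N}{9C\,(\lambda-\log\Lambda)}\right)^{1/3}
\qquad(\lambda\to\infty)\ . \label{ellrun}
\end{equation}
Likewise, the 't~Hooft coupling falls as $(\lambda-\log\Lambda)^{-2/3}$.

To compare with \cite{AA}, take any flow and set $\tau=\lambda=0$ at the
ultraviolet point where $\Phi=\varphi$. There $g$ takes the value
\begin{equation}
g_0=2^{-19/4}\,\frac CN\,e^{3\varphi/2}\ . \label{g0}
\end{equation}
At fixed $\varphi$ and $\tau$, the series in $g$ becomes a series in $1/N$,
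whose coefficients do not depend on the flow. With
$R=8^{-1/8}e^{\varphi/4}$, eqs.~\eqref{metricXY}, \eqref{beta} and \eqref{ell}
give to first order
\begin{equation}
\Phi=\varphi-6g_0\frac\tau R\ ,\quad
\lambda=\left(1-\tfrac{15}{16}g_0\right)\frac\tau R
+\tfrac34g_0\frac{\tau^2}{R^2}\ ,\quad
\nu=\log R-\tfrac32g_0\frac\tau R-\tfrac1{16}g_0\ . \label{first}
\end{equation}
This is the solution of \cite{AA}, and (A) is established. The parabola in
\eqref{first} has its minimum at $\lambda\simeq-1/(3g_0)$. This is three times
deeper than $\log\Lambda\simeq-1/(9g_0)$, where the running coupling has
already become large.

\section{The infrared region}

We now follow an arbitrary asymptotically free solution over its maximal
interval $0<t<t_1$. The letter $K$ will stand for various positive constants.

We begin with a form of the holographic $c$-theorem \cite{cth}. For $m=5u-2v$,
eqs.~\eqref{toda} and \eqref{constraint} give
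\begin{equation}
m'=-(5u^2-2v^2-2k^2)=-\tfrac13m^2+\tfrac{10}3(u-v)^2+2k^2\ge-\tfrac13m^2\ .
\end{equation}
Since $m>0$ near the boundary, $m$ stays positive. It follows that
\begin{equation}
5u>2v\ ,\qquad X^5/Y^2\ \text{ is decreasing}\ . \label{cfun}
\end{equation}
We shall also use
\begin{equation}
(v^2-Y)'=-vZ\ ,\qquad P'=Y-5X\ ,\qquad (k-3v)'=3Y\ . \label{ids}
\end{equation}

Suppose first that $t_1<\infty$. The dilaton is concave in $t$, and so is
bounded above near $t_1$. By \eqref{cfun} and \eqref{g}, $X\le KY^{2/5}$ and
$Z\le KY^{1/4}$ there. If $Y$ were bounded, the solution could be continued
past $t_1$. As $\log Y$ is convex, we conclude that $Y\to\infty$, with $v<0$
near $t_1$. Then $0\le(v^2-Y)'\le K(Y^{1/4})'$, so that $v/\sqrt Y\to-1$ and
$Y\simeq(t_1-t)^{-2}$. The bounds on $X$ and $Z$ now make both integrable, and
$u$, $k$, $\log X$ and $\Phi$ have finite limits. By \eqref{metricXY}, the
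space ends at a finite value $\tau_*$, where
\begin{equation}
e^\lambda\propto(\tau-\tau_*)^{-1/5}\ ,\qquad
e^\nu\propto(\tau-\tau_*)^{1/5}\ . \label{wall}
\end{equation}
We call this singular end a {\it wall}. It occurs if and only if $v\le0$
somewhere. Indeed, beyond such a point $v$ is negative and decreasing, while
$Y$ and $v^2-Y$ increase. If $t_1$ were infinite, one would eventually have
$(Y^{-1/2})'=v/\sqrt Y\le-1/2$, which is impossible.

Suppose next that $t_1=\infty$, so that $v>0$ and, by \eqref{cfun}, $u>0$
everywhere. Both decrease, and \eqref{toda} shows that $X$, $Y$ and $Z$ are
integrable at infinity. Therefore $(u,v,k)$ has a limit
$(u_\infty,v_\infty,k_\infty)$. Being integrable with bounded logarithmic
derivatives, $X$, $Y$ and $Z$ tend to zero, and the constraint gives
\begin{equation}
5u_\infty^2=2v_\infty^2+2k_\infty^2\ . \label{null}
\end{equation}
By the Cauchy--Schwarz inequality,
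$(v_\infty+3k_\infty)^2\le10(v_\infty^2+k_\infty^2)=25u_\infty^2$. Thus
$P_\infty\ge0$, with equality only if
$(u_\infty,v_\infty,k_\infty)=\rho\,(2,1,3)$ for some $\rho\ge0$. We now
exclude equality. If $\rho>0$, then $X$ and $Y$ decay exponentially, and by
\eqref{ids} so does $P$. But then $Z$ tends to a positive constant, which is
not allowed.

The case $\rho=0$ is the important one, since it covers any end resembling the
Poincar\'e horizon of $AdS_5$. Let ${\cal X}=\int_t^\infty X$ and
${\cal Z}=\int_t^\infty Z$. If all the velocities vanish at infinity, then
\begin{equation}
u={\cal X}+{\cal Z}\ ,\qquad k=\tfrac32{\cal Z}\ ,\qquad
P=\int_t^\infty(5X-Y)\le5{\cal X}\ .
\end{equation}
Since ${\cal X}$ decreases, it follows that
\begin{equation}
X=2\int_t^\infty uX\ge{\cal X}^2\ ,\qquad
Z=\tfrac12\int_t^\infty PZ\le\tfrac52{\cal X}{\cal Z}
\le\tfrac52\sqrt X\,{\cal Z}\ .
\end{equation}
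The function ${\cal Z}-\frac52\sqrt X$ therefore has derivative
$-Z+\frac52u\sqrt X\ge0$. It vanishes at infinity, and so is nowhere positive.
Hence $u\le\frac72\sqrt X$, that is $(X^{-1/2})'\le\frac72$. Similarly,
$v^2-Y$ decreases to zero, so that $(Y^{-1/2})'\ge1$. Integrating from the
boundary and using \eqref{g}, we find
\begin{equation}
X\ge\frac4{49\,t^2}\ ,\qquad Y\le\frac1{t^2}\ ,\qquad
Z\ge\left(\tfrac27\right)^{5/2}\frac g{t^2}\ .
\end{equation}
As $k>0$, the coupling increases with $t$, and
\begin{equation}
g'=\tfrac94\,g\,{\cal Z}\ge\tfrac94\left(\tfrac27\right)^{5/2}\frac{g^2}{t}\ .
\end{equation}
This forces $g$ to diverge at a finite $t$, a contradiction.

We have shown that, whenever $t_1=\infty$,
\begin{equation}
u_\infty>0\ ,\qquad v_\infty\ge0\ ,\qquad P_\infty>0\ . \label{kasnerineq}
\end{equation}
By \eqref{null}, $5u_\infty>v_\infty+k_\infty$, so that $e^\chi$ decays
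exponentially in $t$ and the end is again at a finite $\tau_*$. There
$\lambda/\log(\tau-\tau_*)\to p_\lambda$ and
$\nu/\log(\tau-\tau_*)\to p_\nu$, with
\begin{equation}
p_\lambda=\frac{v_\infty-k_\infty}{5u_\infty-v_\infty-k_\infty}\ ,\quad
p_\nu=\frac{u_\infty-v_\infty-k_\infty}{5u_\infty-v_\infty-k_\infty}\ ,\quad
4p_\lambda^2+5p_\nu^2=1\ . \label{kasner}
\end{equation}
At least one of the sectional curvatures $-e^{-2\chi}\lambda'^2$ and
$e^{-2\chi}(X/16-\nu'^2)$ diverges, and the end is a {\it Kasner singularity}.
The list of possible ends is now complete.

At a wall $\lambda\to+\infty$. At a Kasner end
$4\lambda'\to k_\infty-v_\infty$. If this limit vanishes, then $v_\infty>0$ by
\eqref{null} and \eqref{kasnerineq}, so $4\lambda''=Y-Z$ decays exponentially
and $\lambda$ has a finite limit. Hence
\begin{equation}
\inf\lambda>-\infty\quad\Longleftrightarrow\quad
\text{the end is a wall, or }\ k_\infty\ge v_\infty\ . \label{criterion}
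\end{equation}
The last inequality is the analogue of the one used for the tachyonic model in
\cite{minahan,grena}. By \eqref{ids}, a sufficient condition for
$\inf\lambda>-\infty$ is that $k\ge3v$ at a single point.

To see which ends occur, we need a stability property. Consider a solution of
\eqref{toda} with $t_1=\infty$ and $u_\infty,v_\infty,P_\infty>0$. It need not
obey the constraint, and $Z\equiv0$ is allowed. Choose $\delta>0$ such that the
decay rates $2u$, $2v$ and $P/2$ exceed $2\delta$ at large $t$. Given
$\eta>0$, choose a large $T$ at which $X+Y+Z<\eta$. The same inequalities hold
at $T$ for all solutions with nearby data. For these, as long as the three
rates remain above $\delta$,
\begin{equation}
X+Y+Z\le\eta\,e^{-\delta(t-T)}\ . \label{stable}
\end{equation}
The velocities then change by $O(\eta/\delta)$ in total, and for small $\eta$
this cannot bring any rate down to $\delta$. Thus {\it all nearby solutions
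extend to $t=\infty$ and obey \eqref{stable}, and their velocities depend
continuously on the data, uniformly up to $t=\infty$.}

The part $g=0$ of $W^{cs}$ consists of the type IIB solutions of
\cite{CM,bak}. For $Z=0$, eqs.~\eqref{toda} are two Liouville equations, and
$X/Y\to1$ requires the two poles to coincide:
\begin{equation}
X=\frac{a^2}{\sinh^2at}\ ,\quad Y=\frac{b^2}{\sinh^2bt}\ ,\quad
k=\text{const}\ ,\quad 5a^2=2b^2+2k^2\ . \label{IIB}
\end{equation}
Here $b^2$ is real and $v=b\coth bt$. For $b>0$ the limiting velocities are
$(a,b,k)$, and $P_\infty>0$ unless $k=3b$.

Fix a real number $\kappa\ne3$, set $b=1$, and let $k=\kappa'$ range over a
short closed interval around $\kappa$ that avoids $3$. At a small $t_0$, the
data of \eqref{IIB} lie in $W^{cs}$, close to the fixed point. Keep $Y$,
$\hat v$ and $\hat k$ at $t_0$, but set $g=\epsilon>0$ and
$\omega=h(\hat v,\hat k,\epsilon)$. By section 3, this defines an
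asymptotically free solution of \eqref{eom}. By the stability property, for
small $\epsilon$ it has a Kasner end, and $k_\infty/v_\infty$ is a continuous
function of $(\kappa',\epsilon)$ that equals $\kappa'$ at $\epsilon=0$. The
intermediate value theorem then gives, for every small $\epsilon$, a solution
with
\begin{equation}
k_\infty=\kappa\,v_\infty\ .
\end{equation}
Every real ratio other than $3$ thus occurs, and $3$ is forbidden by
\eqref{kasnerineq}. Walls occur too: for $b^2<0$ the function $v$ becomes
negative at a finite $t$, and this remains true for small $\epsilon$.

These solutions can be described more precisely. If $\kappa>0$, then
$k>k_\infty>0$ and the coupling grows monotonically towards the infrared. For
$t\le t_0$ one has $\lambda'<0$, because the orbit is near the fixed point. At
$\epsilon=0$ one has $4\lambda'=\kappa'-\coth t$, and $\lambda'$ converges to
this function uniformly on $t\ge t_0$ as $\epsilon\to0$. Taking the interval of
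$\kappa'$ to avoid $1$, we find two cases.
\begin{itemize}
\item For $0<\kappa<1$, $\lambda$ decreases monotonically to $-\infty$.
\item For $\kappa>1$, $\lambda'>0$ beyond some fixed $T$, while
$4\lambda''=Y-Z>0$ on $[t_0,T]$ for small $\epsilon$. Then $\lambda$ has
exactly one stationary point, which is a non-degenerate minimum.
\end{itemize}

It is natural to try to select one flow by Gubser's criterion \cite{good},
which asks that the singularity be a limit of regular horizons. For a static,
homogeneous and isotropic black brane with the same internal symmetry, the time
and space warp factors obey the same equation, so their difference is linear in
$t$. One can therefore replace $\eta_{ab}dx^adx^b$ by
$-e^{-3\mu t/4}dx_0^2+e^{\mu t/4}d\vec x^{\,2}$, with $\mu>0$. This leaves
\eqref{toda} and \eqref{vel} unchanged and only affects the constraint. At a
regular horizon $t\to\infty$, and the $t$ derivatives of $\Phi$, $\nu$ and
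$\lambda+\mu t/8$ vanish. By \eqref{vel},
\begin{equation}
(u,v,k)\to\tfrac12\mu\,(1,1,0)\ . \label{horizon}
\end{equation}
Since $k$ and $3v-k$ decrease, $0\le k\le3v$ everywhere outside the horizon.

Suppose that the fields of a sequence of such branes, and their first
derivatives, converge at some radius to those of an asymptotically free
solution of \eqref{eom}. The limit inherits $0\le k\le3v$, so it has a Kasner
end. Together with \eqref{null} and \eqref{kasnerineq}, the same inequalities
give $v_\infty>0$. The stability property applies, and the vectors
\eqref{horizon} converge to $(u_\infty,v_\infty,k_\infty)$. But no non-zero
multiple of $(1,1,0)$ satisfies \eqref{null}. This proves (E). A similar
obstruction is known in models with one scalar and a steep potential
\cite{good,KNP}.

\section{The Wilson loop}

In the prescription of \cite{wilson}, the potential is the least energy of a
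static string that joins two boundary points at distance $L$ and sits at a
point of $\RP^5$. As usual, the string is not allowed to end on the
singularity. With $f=e^{2\lambda}$,
\begin{equation}
2\pi E(L)=\inf\left[\int\sqrt{f\,d\tau^2+f^2dx^2}
-2\int_{\tau_r}^\infty e^\lambda d\tau\right]\ , \label{NG}
\end{equation}
where a common ultraviolet cutoff is removed after the subtraction. The choice
of $\tau_r$ only shifts $E$ by a constant. We take it so large that
$\dot\lambda>0$ and $\lambda\ge1+\log\Lambda$ for $\tau\ge\tau_r$. The relation
between a minimum of $f$ and an area law is due to \cite{KSS}. We give a direct
argument, which also covers the cases in which $f$ has several stationary
points.

For $0\le p\le f$, the Cauchy--Schwarz inequality gives
\begin{equation}
\sqrt{f\,d\tau^2+f^2dx^2}\ge p\,|dx|+e^\lambda\sqrt{1-p^2/f^2}\;|d\tau|\ .
\end{equation}
A string whose innermost point is $\tau_0$ thus contributes at least $pL+G$ to
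\eqref{NG}, for any $p$ with $0\le p\le\min_{\tau\ge\tau_0}f$, where
\begin{equation}
G=-2\int_{\tau_0}^\infty e^\lambda\left(1-\sqrt{1-p^2/f^2}\right)d\tau
-2\int_{\tau_r}^{\tau_0}e^\lambda d\tau\ . \label{G}
\end{equation}
For $\tau_0<\tau_r$, the part of the first integral below $\tau_r$ is
compensated by the second term, and $G\ge-K$. For $\tau_0\ge\tau_r$ we take
$p=f(\tau_0)$. In terms of $y=e^\lambda/\sqrt p$,
\begin{equation}
G=-2\sqrt p\left[\int_1^\infty\ell\left(1-\sqrt{1-y^{-4}}\right)dy
+\int_{y_r}^1\ell\,dy\right]\ .
\end{equation}
Since $\ell$ is bounded, $G\ge-K\sqrt p$. In this case the bound $pL+G$ is
attained by the smooth U-shaped string, whose ends are at distance
\begin{equation}
L(p)=\frac2{\sqrt p}\int_1^\infty\frac{\ell\,dy}{y^2\sqrt{y^4-1}}\ .
\end{equation}

Let us consider short distances first. Write $\ell_p$ for the value of $\ell$
at $y=1$. By \eqref{ellrun}, $\ell/\ell_p\to1$ at fixed $y$ as $p\to\infty$,
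and $\ell/\ell_p\le K(1+|\log y|)^{1/6}$. Dominated convergence and an
integration by parts give
\begin{equation}
L(p)\simeq\frac{2J\ell_p}{\sqrt p}\ ,\quad G\simeq-4J\ell_p\sqrt p\ ,\quad
J=\int_1^\infty\frac{dy}{y^2\sqrt{y^4-1}}
=\frac{\sqrt2\,\pi^{3/2}}{\Gamma(1/4)^2}\ .
\end{equation}
Let $\ell_L$ be the radius at $e^\lambda=1/L$. For small $L$ there is a $p$
with $L(p)=L$, and it gives $2\pi E\le-4J^2\ell_L^2(1+o(1))/L$. No string does
better. If $\sqrt p\ge1/(L|\log\Lambda L|)$, then $\ell_p\le\ell_L(1+o(1))$,
and minimizing $pL-4J\ell_L(1+o(1))\sqrt p$ over $p$ returns the same value.
All other strings have $G\ge-K/(L|\log\Lambda L|)$, which is negligible in
comparison. Therefore, on every asymptotically free solution,
\begin{equation}
E(L)\simeq-\frac{4\pi^2}{\Gamma(1/4)^4}\,\frac{2^{5/6}}{L}
\left(\frac{N}{9C\log(1/\Lambda L)}\right)^{1/3}\qquad(L\to0)\ .
\label{short}
\end{equation}
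The leading logarithms thus sum to the power $1/3$, rather than to the
geometric series in which the first-order result was written in \cite{AA}.

We turn to long distances, $L\ge1$, and let $f_0=\inf f$. A string with
$\tau_0<\tau_r$ contributes at least $f_0L-K$, as one sees by taking $p=f_0$.
A string with $\tau_0\ge\tau_r$ contributes at least
$pL-K\sqrt p\ge f_0L+(p-f_0)-K\sqrt p$, which exceeds $f_0L$ minus a constant.
Conversely, a rectangular string with its bottom at $\tau_0$ contributes at
most $f(\tau_0)L+K$. This $K$ does not depend on $\tau_0$, because $e^\lambda$
is integrable at both kinds of end, by \eqref{wall} and
$p_\lambda\ge-\frac12$. Hence
\begin{equation}
E(L)=\sigma L+O(1)\qquad(L\to\infty)\ ,\qquad
\sigma=\frac1{2\pi}\inf e^{2\lambda}\ . \label{long}
\end{equation}
The potential is linear exactly when \eqref{criterion} holds, and otherwise it
is bounded at large $L$. This completes (B). The solutions of section 4 with
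$\kappa>1$ and with $0<\kappa<1$ then establish (C).

By \eqref{quadr}, differences of $\lambda$ depend only on the flow. So does the
ratio $c=\sigma/\Lambda^2$, which is therefore independent of $N$ and $C$. In
the normalization \eqref{g0}, eq.~\eqref{Lambda} gives for each confining flow
\begin{equation}
\sigma=c\;g_0^{-7/12}
\exp\left(-\frac{32}9\,8^{1/4}e^{-3\varphi/2}\,\frac NC\right)
\left(1+O(1/N)\right)\ . \label{tension}
\end{equation}
The exponent equals $-2/(9g_0)$. In \cite{AA} the tension was identified with
$e^{\lambda_{\min}}$ for the parabola \eqref{first}. This gives $-1/(3g_0)$,
that is $16/3$ in place of $32/9$. Using $e^{2\lambda_{\min}}$, as \eqref{NG}
requires, would double that exponent.

One might hope to recover the smaller tension by letting the flow depend on
$N$. This is prevented by the following bound. {\it There is a number $c_0>0$,
independent of $N$, of $C$ and of the flow, such that}
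\begin{equation}
e^{2\lambda(t_b)}\ge2\pi c_0\,\Lambda^2 \label{bound}
\end{equation}
{\it whenever $t_b$ is the first zero of $\lambda'$ and $k(t_b)\ge0$.}

To prove it, take a closed ball $B$ around the fixed point, so small that
$\hat v>\hat k$ in $B$ and that $\Lambda\le e^\lambda$ at every point with
$g>0$ whose orbit stays in $B$ towards the ultraviolet. The second property
follows from \eqref{Lambda}. Every asymptotically free flow leaves $B$ towards
the infrared, since $\hat v\to-1$ at a wall and $\hat u\to\infty$ at a Kasner
end. For this argument we put the origin of $t$ at the first exit from $B$, and
rescale the $x^a$ so that $Y=1$ there. With $n=v-k=-4\lambda'$, it is enough to
bound $\int_0^{t_b}n\,dt$ uniformly.

Suppose that this integral diverges along a sequence of flows. On a
subsequence, the data at $t=0$ converge to a point of $\partial B$ whose orbit
stays in $B$ towards the ultraviolet. The limit is thus either asymptotically
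free or one of the solutions \eqref{IIB}, and it is not $AdS_5\times\RP^5$
itself. By continuous dependence on the data, $t_b$ eventually lies beyond any
compact interval on which the limit exists. As $n\ge0$ and $k\ge0$ up to $t_b$,
the limit has $0\le k\le v$ throughout, and so extends to $t=\infty$. Its final
velocities are not all zero. This follows from \eqref{kasnerineq} in the first
case. In the second it follows from \eqref{IIB}, where $b=0$ would force $k=0$
and give $AdS_5\times\RP^5$. Hence $v_\infty>0$ and $k_\infty\ne3v_\infty$, and
the stability property applies. Since $n'=Z-Y$ and $n(t_b)=0$, we obtain from
\eqref{stable}
\begin{equation}
n(t)=\int_t^{t_b}(Y-Z)\le Ke^{-\delta t}\qquad(T\le t\le t_b)\ ,
\end{equation}
uniformly along the subsequence. The integral is then bounded, a contradiction,
and \eqref{bound} is proved.

In particular, $\sigma\ge c_0\Lambda^2$ for every solution with a monotonic
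coupling whose warp factor has a minimum as its only stationary point. This is
the shape proposed in \cite{AA}. Let such a solution depend on $N$ in any way,
provided that it is near the fixed point for $\tau\geq0$ and that $w\to0$ at
$\tau=0$, as agreement with \eqref{first} requires. Then \eqref{Lambda} gives
$\log\sigma\ge-(2+o(1))/(9g_0)$. The exponent in \eqref{tension} is thus the
most negative one that can occur, and (D) follows.

\section{Comments}

The results (A)--(E) concern the equations \eqref{eom} and involve no
approximation to them. Their relevance to string theory rests on a power
counting argument, which we now describe. At a fixed point of a given flow,
\eqref{g} and \eqref{quadr} show that $e^\Phi\propto N^{2/3}$ and that proper
lengths in string units scale as $N^{1/6}$. The string coupling $e^\Phi/N$ and
the curvature are then both of order $N^{-1/3}$. A term in the effective action
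with $i$ extra powers of the string coupling and $2j$ derivatives is of order
$N^{-(i+j)/3}$, where the R-R field strength counts as one derivative. The
terms kept in \eqref{eom} are those with $i+j=1$. The others are suppressed by
at least $N^{-1/3}$, provided that their coefficients do not grow with $N$.

The non-linear equations should therefore become exact as $N\to\infty$ at fixed
$g$. For the confining flows with $\kappa>1$, the minimum of $\lambda$ is
non-degenerate and lies at a regular point, inside this controlled region. At
finite $N$ the description fails close to $\tau_*$, beyond the minimum. It also
fails in the extreme ultraviolet, when $\log(1/\Lambda L)$ is of order $N$, so
that \eqref{short} should be used for $1\ll\log(1/\Lambda L)\ll N$.

The mechanism of confinement differs from the one suggested by the first-order
solution. Since $4\lambda''=Y-Z$, the tadpole opposes a minimum of the warp
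factor, which has to be supported by the flux. The tadpole generates the
running and the scale $\Lambda$, while the condensates decide whether the
minimum exists. The flows that we constructed in section 4 have a small $g$ at
the scale where the condensates become important. The classification, the
criterion \eqref{criterion}, the bound \eqref{bound} and the statement about
black branes hold without this restriction.

We have not determined which flow, if any, describes the vacuum of the gauge
theory, and we have not studied stability under fluctuations. The sign and the
value of $C$ were taken as given, as in \cite{AA}. By (C) and (E), neither
higher orders in $1/N$ nor a limit of black branes with the same symmetry can
select a flow. Some further input is needed, such as a resolution of the
singularity in string theory.

\begin{thebibliography}{99}

\bibitem{ads} J.~M.~Maldacena, Adv. Theor. Math. Phys. 2 (1998) 231.

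\bibitem{sagnotti} A.~Sagnotti, hep-th/9509080.

\bibitem{AA1} C.~Angelantonj and A.~Armoni, hep-th/9912257.

\bibitem{AA} C.~Angelantonj and A.~Armoni, Phys. Lett. B482 (2000) 329,
hep-th/0003050.

\bibitem{DM} E.~Dudas and J.~Mourad, hep-th/0010179.

\bibitem{BBM} I.~Basile, A.~Borys and J.~Masias, arXiv:2502.20438.

\bibitem{AB} R.~Antonelli and I.~Basile, arXiv:1908.04352.

\bibitem{MRS} J.~Mourad, S.~Raucci and A.~Sagnotti, JHEP 10 (2024) 054,
arXiv:2406.14926.

\bibitem{MS} J.~Mourad and A.~Sagnotti, arXiv:2606.04542.

\bibitem{KT} I.~R.~Klebanov and A.~A.~Tseytlin, hep-th/9811035;
hep-th/9812089.

\bibitem{minahan} J.~A.~Minahan, JHEP 9904 (1999) 007, hep-th/9902074.

\bibitem{grena} R.~Grena, S.~Lelli, M.~Maggiore and A.~Rissone,
hep-th/0005213.

\bibitem{KS} A.~Kehagias and K.~Sfetsos, hep-th/9902125.

\bibitem{gubser} S.~S.~Gubser, hep-th/9902155.

\bibitem{CM} N.~R.~Constable and R.~C.~Myers, hep-th/9905081.

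\bibitem{bak} D.~Bak, M.~Gutperle, S.~Hirano and N.~Ohta, Phys. Rev. D70 (2004)
086004, hep-th/0403249.

\bibitem{centre} A.~Kelley, J. Diff. Eq. 3 (1967) 546;
J.~Carr, {\it Applications of Centre Manifold Theory}, Springer, 1981.

\bibitem{cth} L.~Girardello, M.~Petrini, M.~Porrati and A.~Zaffaroni,
hep-th/9810126; D.~Z.~Freedman, S.~S.~Gubser, K.~Pilch and N.~P.~Warner,
hep-th/9904017.

\bibitem{good} S.~S.~Gubser, Adv. Theor. Math. Phys. 4 (2000) 679,
hep-th/0002160.

\bibitem{KNP} E.~Kiritsis, F.~Nitti and L.~Silva Pimenta, arXiv:1611.05493.

\bibitem{wilson} J.~M.~Maldacena, Phys. Rev. Lett. 80 (1998) 4859;
S.-J.~Rey and J.~Yee, hep-th/9803001.

\bibitem{KSS} Y.~Kinar, E.~Schreiber and J.~Sonnenschein, Nucl. Phys. B566
(2000) 103.

\end{thebibliography}
\end{document}
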